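\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\CRD}{\mathrm{CRD}}
\allowdisplaybreaks

\begin{document}

\title{Optimal Randomized Strategyproof Mechanisms for Facility Location under $L_p$-norm Social Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
We study how well a randomized strategyproof mechanism can approximate the $L_p$-norm social cost when it locates one facility in $\R^d$. We show that the optimal approximation ratio is exactly
\[
\beta_p=\tfrac12\bigl(1+2^{1-1/p}\bigr)
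\]
in every dimension when $2\le p\le3$, and on the line when $1\le p\le3$. In these ranges this answers the main question of Chan, Lin and Wang [2026] and the question about the line raised by Feldman and Wilf [EC 2013].

Our first result is a sharp, dimension-free analysis of the centroid random dictatorship mechanism for $2\le p\le3$. Our second result is an optimal mechanism on the line for $1<p<2$, which applies centroid random dictatorship to the central $\frac35(p-1)$ fraction of the reports. Our third result is the matching lower bound. It holds for all mechanisms that are strategyproof in expectation, without any anonymity, continuity or invariance assumption.

We also show that some restriction on $p$ is necessary. The formula fails in the plane near $p=1$. On the line it fails for every sufficiently large finite $p$, although it is correct at $p=\infty$.
\end{abstract}

\section{Introduction}

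In \emph{approximate mechanism design without money} \cite{PT}, the input of an optimization problem is held by self-interested agents who cannot be paid or charged. The designer must make truthful reporting a dominant strategy and accepts a loss in the objective in return. The basic task is to find the smallest loss that is possible.

\paragraph{Facility Location in $\R$.}
In the standard example, $n$ agents report points on the line, and each wants a single facility to be close to her own point. The median is strategyproof and minimizes the total cost. For the maximum cost, the optimal ratio is $2$ for deterministic mechanisms and $\frac32$ for randomized ones \cite{PT}. Feldman and Wilf \cite{FW} settled the sum of squared costs and asked what happens for a general $L_p$-norm.

Feigenbaum, Sethuraman and Ye \cite{FSY} showed that the optimal deterministic ratio is $2^{1-1/p}$. They also showed that, for \emph{two} agents, the optimal ratio of shift- and scale-invariant randomized mechanisms is $\frac12(1+2^{1-1/p})$. Their analysis does not extend to three agents. For many agents their result was negative: for integer $p>2$, mixing the optimal location with dictators and order statistics does not beat the median.

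\paragraph{Our Study: Randomized Mechanisms in $\R^d$.}
Chan, Lin and Wang \cite{CLW} and Hastings \cite{Has} determined the ratio of the coordinate-wise median in the plane. By a theorem of Goel and Hann-Caruthers \cite{GH}, this is the optimal ratio of deterministic anonymous mechanisms. Chan, Lin and Wang also gave upper bounds for two randomized mechanisms. They left open whether those bounds are tight, and they listed general lower bounds as their first open problem. We take up the randomized half of their main question.
\begin{quote}
\emph{How small can the approximation ratio of a randomized strategyproof mechanism be under the $L_p$-norm social cost?}
\end{quote}

\subsection{Our Contributions}

Let $\alpha_p(f)$ be the approximation ratio of a mechanism $f$. Let $\alpha_p^*(n,d)$ be its infimum over all randomized strategyproof mechanisms for $n$ agents in $\R^d$. Throughout,
\[
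K_p=2^{1-1/p},\qquad \beta_p=\frac{1+K_p}{2}.
\]

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $2\le p\le3$ and $d\ge1$, or that $1\le p\le3$ and $d=1$. Then $\alpha_p^*(n,d)\le\beta_p$ for every $n$, with equality for every even $n$.
\end{theorem}

On the line, and in the plane for $p\ge2$, the deterministic benchmark is $K_p$. So in these ranges randomization removes exactly half of the deterministic loss. To our knowledge, Theorem~\ref{thm:main} is the first exact determination of the optimal randomized ratio for a finite $p$ in any dimension $d\ge2$. It follows from Theorems~\ref{thm:crd}--\ref{thm:lower} below.

\paragraph{Centroid Random Dictatorship.}
The first mechanism is due to Feldman and Wilf \cite{FW} on the line and to Tang, Yu and Zhao \cite{TYZ} in higher dimensions.

\begin{mechanism}[Centroid Random Dictatorship (CRD)]
Toss a fair coin. On heads, output the centroid $\frac1n\sum_ix_i$. On tails, output the report of a uniformly random agent.
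\end{mechanism}

\begin{theorem}\label{thm:crd}
CRD is strategyproof. For all $n$ and $d$,
\[
\alpha_p(\CRD)\le
\begin{cases}
\beta_p,&2\le p\le3,\\[2pt]
\beta_p+\frac12\bigl(1-\frac3p\bigr),&3\le p\le\infty.
\end{cases}
\]
\end{theorem}

The case $p=2$ is in \cite{FW,CLW}. As $n\to\infty$, the bound of \cite{CLW} for $p\ge2$ tends to $\frac12(2^{1-2/p}+K_p)$, and Theorem~\ref{thm:crd} improves on it for every finite $p>2$. The analysis in \cite{CLW} bounds the two outcomes of the coin separately. We show that they cannot be bad together: when the centroid misses the optimum, the random dictator improves by enough to pay for the miss. We prove this at $p=3$ and then use complex interpolation, a tool brought to this problem in \cite{CLW}.

\paragraph{Trimmed Centroid Random Dictatorship.}
For $p<2$ outliers matter less, and we discard the extreme reports. Let $x_{(1)}\le\dots\le x_{(n)}$ be the sorted reports on the line, and let $Q(u)=x_{(\lceil nu\rceil)}$ for $0<u<1$.

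\begin{mechanism}[Trimmed CRD with parameter $\omega\in(0,1)$]\label{mec:trim}
Let $C=Q(U)$, where $U$ is uniform on $[\frac{1-\omega}2,\frac{1+\omega}2]$. Toss a fair coin. On heads, output the trimmed mean $\E C$. On tails, output a sample of $C$.
\end{mechanism}

\begin{theorem}\label{thm:trim}
Trimmed CRD is strategyproof. For $1<p\le2$ and $\omega=\frac35(p-1)$, its approximation ratio on the line is at most $\beta_p$ for every $n$.
\end{theorem}

This mechanism belongs to the ``parameterized boomerang'' family of \cite{FW}, and strategyproofness comes from there. The choice of weights and the approximation guarantee are new.

\paragraph{Lower Bound.}

\begin{theorem}\label{thm:lower}
Let $n$ be even. Then $\alpha_p^*(n,1)\ge\beta_p$ for all $1\le p\le\infty$, and $\alpha_p^*(n,d)\ge\beta_{\min\{p,3\}}$ for all $d\ge1$ and $1\le p\le\infty$.
\end{theorem}

For invariant mechanisms on the line, this is the bound of \cite{FSY}. It does not transfer automatically to the plane, because placing the facility off the agents' line can deter misreports. For two agents and $p=\infty$, doing so lowers the ratio from $\frac32$ to $\sqrt2$ \cite{GKSS,NPS}. We show that it does not help on our hard instances when $p\le3$. Like Nguyen, Perotin and Simon \cite{NPS}, who treat the maximum cost, we combine the objective and an incentive constraint into a pointwise inequality. An averaging argument replaces the invariance assumptions of \cite{FSY,NPS}.

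\paragraph{Limits of the Formula.}
The value $\beta_p$ is also the optimal ratio on the line at $p=\infty$, so one might expect it to hold for all $p$. It does not.

\begin{theorem}\label{thm:limits}
(a) For $n(p)=2\lceil(4/3)^p\rceil$, we have $\liminf_{p\to\infty}\alpha_p^*(n(p),1)\ge\frac{35}{23}>\frac32$.

(b) For $d\ge2$, we have $\alpha_1^*(78,d)\ge1+\frac1{137}$. Consequently $\alpha_p^*(78,d)>\beta_p$ for all $p$ close enough to $1$.
\end{theorem}

\paragraph{Comparison.}
Table~\ref{tab} gives some values. We do not determine the optimal ratio for finite $p>3$, or for $p<2$ when $d\ge2$.

\begin{table}[ht]
\centering\small
\caption{Approximation ratios for an unrestricted number of agents.}\label{tab}
\begin{tabular}{lccc}
\toprule
Setting & Previous upper bound & Our upper bound & Our lower bound\\
\midrule
line, $p=1.5$ & $1.260$ \cite{FSY} & $1.130$ & $1.130$\\
any $d$, $p=2$ & $1.207$ \cite{CLW} & $1.207$ & $1.207$\\
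any $d$, $p=2.5$ & $1.332$ \cite{CLW} & $1.258$ & $1.258$\\
any $d$, $p=3$ & $1.424$ \cite{CLW} & $1.294$ & $1.294$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Organization.} Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:crd} and~\ref{sec:trim} analyze the two mechanisms. Sections~\ref{sec:lower} and~\ref{sec:limits} prove Theorems~\ref{thm:lower} and~\ref{thm:limits}.

\subsection{Additional Related Work}

\paragraph{Multi-dimensional Facility Location.}
For the total cost, the coordinate-wise median has ratio $\sqrt2$ in the plane \cite{Meir} and at most $1.55$ in every dimension \cite{GJ}. A random rotation gives $\frac4\pi$ in the plane \cite{Bar}. Jia \cite{Jia} studies the optimality of the median among deterministic mechanisms. For the maximum cost, recent lower bounds show that the optimal randomized ratio tends to $2$ as $d$ and $n$ grow \cite{HI,NPS,BT}.

\paragraph{$L_p$-norm Social Cost.}
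Hastings \cite{Has} analyzes the coordinate-wise median in $\ell_q$ spaces, and Song \cite{Song} analyzes its rotated version in the plane. Feldman and Wilf \cite{FW} prove that CRD is optimal on the line for the expected sum of squares. Their lower bound does not imply one for the expected $L_2$-norm, since the square root is concave.

\section{Preliminaries}\label{sec:pre}

A profile is a tuple $\mathbf x=(x_1,\dots,x_n)$ of points of $\R^d$, and $\|\cdot\|$ is the Euclidean norm. A randomized mechanism $f$ assigns a random point $f(\mathbf x)\in\R^d$ to each profile. It is \emph{strategyproof} if
\[
\E\|f(\mathbf x)-x_i\|\le\E\|f(x_i',\mathbf x_{-i})-x_i\|\qquad\text{for all }\mathbf x,\ i,\ x_i'.
\]
The social cost of a point $y$ is $\SC_p(\mathbf x,y)=(\sum_i\|x_i-y\|^p)^{1/p}$, or the largest distance if $p=\infty$. The ratio $\alpha_p(f)$ is the least $R$ such that $\E\,\SC_p(\mathbf x,f(\mathbf x))\le R\min_y\SC_p(\mathbf x,y)$ for all $\mathbf x$.

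Let $X$ be the location of a uniformly random agent. We work with the normalized cost
\[
F(y)=\bigl(\E\|X-y\|^p\bigr)^{1/p},\qquad\OPT=\min_yF(y),
\]
which gives the same ratios. The lower bounds use two simple facts, of which the first is standard.

\begin{lemma}\label{lem:group}
Let $f$ be strategyproof. If $\mathbf x'$ arises from $\mathbf x$ by moving some agents that are all located at $v$, then $\E\|f(\mathbf x)-v\|\le\E\|f(\mathbf x')-v\|$.
\end{lemma}
\begin{proof}
Move them one at a time. Each step is a misreport by an agent at $v$.
\end{proof}

\begin{lemma}\label{lem:seq}
If the sequence $(W(L)/L)_{L\ge1}$ is bounded, then
\[
\limsup_{L\to\infty}\bigl(W(L)/L-W(L)+W(L-1)\bigr)\ge0.
\]
\end{lemma}
\begin{proof}
With $w_L=W(L)/L$, the expression equals $(L-1)(w_{L-1}-w_L)$. If it were eventually at most $-\delta<0$, then $w_L\to\infty$, because the harmonic series diverges.
\end{proof}

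\section{Centroid Random Dictatorship}\label{sec:crd}

The normalized cost of CRD is $\frac12F(\E X)+\frac12\E F(X)$. We first trade the two terms against each other at $p=3$.

\begin{lemma}\label{lem:three}
For $p=3$ and every profile in a Euclidean space,
\[
F(\E X)+\sqrt2\cdot\frac{\E F(X)}{K_3}\le(1+\sqrt2)\,\OPT.
\]
\end{lemma}

\begin{proof}
We may assume that $\OPT=F(0)=1$. Put $\rho=\|X\|$, $\mu=\E X$ and $v=\|\mu\|$. Then $\E\rho^3=1$, and optimality of the origin gives $\E[\rho X]=0$. We prove
\begin{equation}\label{eq:two}
F(\mu)\le1+v^2\qquad\text{and}\qquad\frac{\E F(X)}{K_3}\le1-\frac{17}{24}v^2.
\end{equation}
These imply the lemma, because $17\sqrt2>24$.

\smallskip\emph{The centroid.}
The function $H(t)=\E\|X-t\mu\|^3$ is twice differentiable, with $H\ge H(0)=1$ and $H'(0)=0$. Also
\[
H''\le6v^2\,\E\|X-t\mu\|\le6v^2H^{1/3}.
\]
Hence $(H^{2/3})''\le\frac23H^{-1/3}H''\le4v^2$. Thus $F(\mu)^2\le1+2v^2$, which gives the first bound in \eqref{eq:two}.

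\smallskip\emph{Moments of $\rho$.}
Since $\mu=\E[(1-\rho)X]$, the Cauchy--Schwarz inequality gives, for $0<\gamma<2$,
\begin{equation}\label{eq:cs}
v^2\le\E[\rho^{2-\gamma}]\;\E[(1-\rho)^2\rho^\gamma]\le\E[(1-\rho)^2\rho^\gamma].
\end{equation}
By $\E\rho^3=1$, the AM--GM inequality and \eqref{eq:cs},
\begin{equation}\label{eq:mom}
\begin{aligned}
1-\E\rho&=\E\Bigl[(1-\rho)^2\,\frac{\rho+2}3\Bigr]\ge\E[(1-\rho)^2\rho^{1/3}]\ge v^2,\\
1-\E\rho^2&=\E\Bigl[(1-\rho)^2\,\frac{2\rho+1}3\Bigr]\ge\E[(1-\rho)^2\rho^{2/3}]\ge v^2.
\end{aligned}
\end{equation}
In particular $v\le\E\rho\le1-v^2$, so $v\le\frac34$.

\smallskip\emph{The dictator.}
Let $y$ be a point with $\|y\|=r$. We use $\|X-y\|^3\le(\rho+r)\|X-y\|^2$, then $\E[\rho X]=0$, then \eqref{eq:mom}:
\begin{align*}
F(y)^3&\le1+r\,\E\rho^2+r^2\,\E\rho+r^3-2r\langle\mu,y\rangle\\
&\le(1+r)(1+r^2)-v^2r(1+r)-2r\langle\mu,y\rangle.
\end{align*}
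For $b\ge0$ and $s>0$ we have $b\le\frac13(2s+b^3/s^2)$. Take $b=F(y)/K_3$ and $s=\frac{1+r}2$. Since $K_3^3=4$,
\begin{align*}
\frac{F(y)}{K_3}&\le\frac{1+r}3+\frac{F(y)^3}{3(1+r)^2}\\
&\le\frac{1+r}2+\frac{(1-r)^2}{6(1+r)}-\frac{v^2r}{3(1+r)}-\frac16\Bigl(1-\frac{(1-r)^2}{(1+r)^2}\Bigr)\langle\mu,y\rangle.
\end{align*}
Set $y=X$ and take expectations. Using $\E\langle\mu,X\rangle=v^2$, the bound $\langle\mu,X\rangle\le v\rho$, and the first identity in \eqref{eq:mom}, we get
\[
1-\frac{\E F(X)}{K_3}\ge\frac16\,\E\Bigl[(1-\rho)^2\Bigl(1+\rho+\frac\rho{1+\rho}-\frac{v\rho}{(1+\rho)^2}\Bigr)\Bigr]+\frac{v^2}3\,\E\frac\rho{1+\rho}+\frac{v^2}6.
\]
For $\rho>0$ put $w=(1+\rho)/\sqrt\rho\ge2$. Then $1+\rho+\frac{\rho}{1+\rho}=\sqrt\rho\,(w+\frac1w)\ge\frac52\sqrt\rho$. By AM--GM,
\[
(1+\rho)^2=\bigl(\tfrac13+\tfrac13+\tfrac13+\rho\bigr)^2\ge16\sqrt{\rho/27}\ge3\sqrt\rho,
\]
so $\frac{v\rho}{(1+\rho)^2}\le\frac14\sqrt\rho$. The inner bracket is therefore at least $\frac94\sqrt\rho$.

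Let $M=\E\rho^{3/2}\in(0,1]$. By \eqref{eq:cs}, $\E[(1-\rho)^2\sqrt\rho]\ge v^2/M$. By Cauchy--Schwarz,
\[
M^2\le\E\frac\rho{1+\rho}\cdot\E[\rho^2+\rho^3]\le2\,\E\frac\rho{1+\rho}.
\]
Altogether,
\[
1-\frac{\E F(X)}{K_3}\ge v^2\Bigl(\frac3{8M}+\frac{M^2}6+\frac16\Bigr).
\]
The bracket is decreasing on $(0,1]$ and equals $\frac{17}{24}$ at $M=1$.
\end{proof}

To pass to other exponents, we allow profiles in $\mathbb C^d$, which is isometric to $\R^{2d}$. Write $\|\mathbf x\|_p=(\frac1n\sum_i\|x_i\|^p)^{1/p}$, and let $\bar x$ be the centroid. Define linear maps $A_0\mathbf x=(x_i-\bar x)_i$ and $A_j\mathbf x=(x_i-x_j)_i$ for $1\le j\le n$. For $\kappa\in(0,1)$, let $B(p,\kappa)$ be the least constant $B$ such that, for all $\mathbf x\in(\mathbb C^d)^n$,
\begin{equation}\label{eq:B}
\kappa\|A_0\mathbf x\|_p+\frac{1-\kappa}{K_p}\cdot\frac1n\sum_{j=1}^n\|A_j\mathbf x\|_p\le B\|\mathbf x\|_p.
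\end{equation}

\begin{lemma}\label{lem:interp}
Let $2\le p_0<p_1\le\infty$, $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. Then
\[
B(p,\kappa)\le B(p_0,\kappa)^{1-\theta}B(p_1,\kappa)^\theta.
\]
\end{lemma}

\begin{proof}
We follow Thorin's argument. Use the bilinear pairing $[\mathbf x,\mathbf g]=\frac1n\sum_{i,k}x_{i,k}\,g_{i,k}$, and let $p'$ be the conjugate exponent. Let $\|\mathbf x\|_p=1$. For $0\le j\le n$ choose $\mathbf g^j$ with $\|\mathbf g^j\|_{p'}=1$ and $[A_j\mathbf x,\mathbf g^j]=\|A_j\mathbf x\|_p$. For complex $z$ put
\[
s(z)=\frac{1-z}{p_0}+\frac z{p_1},\qquad x_i(z)=x_i\|x_i\|^{p\,s(z)-1},\qquad g^j_i(z)=g_i^j\|g_i^j\|^{p'(1-s(z))-1},
\]
where zero entries stay zero. The function
\[
\Psi(z)=\kappa\,[A_0\mathbf x(z),\mathbf g^0(z)]+(1-\kappa)\,2^{s(z)-1}\cdot\frac1n\sum_{j=1}^n[A_j\mathbf x(z),\mathbf g^j(z)]
\]
is entire and is bounded on the strip $0\le\operatorname{Re}z\le1$. The value $\Psi(\theta)$ is the left side of \eqref{eq:B}.

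On the line $\operatorname{Re}z=\ell\in\{0,1\}$, we have $\|\mathbf x(z)\|_{p_\ell}=\|\mathbf g^j(z)\|_{p_\ell'}=1$ and $|2^{s(z)-1}|=1/K_{p_\ell}$. H\"older's inequality gives $|\Psi(z)|\le B(p_\ell,\kappa)$ there. The three-lines theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crd}]
Strategyproofness is known \cite{FW,TYZ}. A misreport at distance $\delta$ from the truth moves the centroid by $\delta/n$, so it gains at most $\delta/(2n)$ on heads. It loses exactly $\delta/(2n)$ on tails.

Fix $p\ge2$ and let $\kappa=1/(1+K_p)\le1/(1+\sqrt2)$. Translate an optimal location to the origin. Then the left side of \eqref{eq:B} is the cost of CRD divided by $\beta_p$, and $\|\mathbf x\|_p=\OPT$. Hence $\alpha_p(\CRD)\le\beta_pB(p,\kappa)$. We bound $B(\cdot,\kappa)$ at three exponents.
\begin{itemize}
\item At exponent $2$, we have $\|A_0\mathbf x\|_2\le\|\mathbf x\|_2$ and $\frac1n\sum_{j\ge1}\|A_j\mathbf x\|_2^2=2\|A_0\mathbf x\|_2^2$. So $B(2,\kappa)\le1$.
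\item At exponent $3$, let $a=F(\E X)$ and $b=\E F(X)/K_3$. Lemma~\ref{lem:three} and $a\ge\OPT$ give $b\le a$. Hence $\kappa a+(1-\kappa)b\le\frac{a+\sqrt2\,b}{1+\sqrt2}\le\OPT\le\|\mathbf x\|_3$. So $B(3,\kappa)\le1$.
\item At exponent $\infty$, every $A_j$ has norm at most $2=K_\infty$. So $B(\infty,\kappa)\le1+\kappa$.
\end{itemize}
Lemma~\ref{lem:interp} now gives $B(p,\kappa)\le1$ for $2\le p\le3$. For $p\ge3$ it gives $B(p,\kappa)\le(1+\kappa)^{1-3/p}\le1+\kappa(1-\frac3p)$. Since $\beta_p\kappa=\frac12$, the theorem follows.
\end{proof}

CRD does not attain $\beta_p$ much beyond $p=3$. For $p=4$, with seven agents at $0$ and three at $1$, its ratio is about $1.360$, whereas $\beta_4\approx1.341$.

\section{Trimmed Centroid Random Dictatorship}\label{sec:trim}

In this section $1<p\le2$, $\eps=p-1$ and $\omega=\frac35\eps$. We will pair the discarded reports from the two ends, which reduces the analysis to a single pair at $\pm1$. For $|y|\le1$ let
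\[
h(y)=\frac{(1+y)^p+(1-y)^p}2,\qquad g(y)=\frac{(1+y)^p-(1-y)^p}2,\qquad k=2^\eps-1.
\]
The binomial series of $h$ is a series in $y^2$ with nonnegative coefficients, and $h(1)=1+k$. The function $g$ is odd and increasing, and it is concave on $[0,1]$. Therefore
\begin{equation}\label{eq:hg}
1+\tfrac{p\eps}2y^2\le h(y)\le1+ky^2,\qquad g(y)\le py\quad(0\le y\le 1).
\end{equation}

For $|y|<1$, let $T_y$ be the tent function on $[-1,1]$ that vanishes at $\pm1$, equals $1$ at $y$, and is linear in between. Let $G(c,y)=(1+\min\{c,y\})(1-\max\{c,y\})$. Then
\begin{equation}\label{eq:green}
G(c,y)=(1-y^2)T_y(c)=(1-c^2)T_c(y),\qquad|c-y|=1-cy-G(c,y).
\end{equation}

In the next three lemmas, $C$ is a random variable in $[-1,1]$ and $C'$ is an independent copy. Given a point $z\in(-1,1)$, we write
\[
m=\E C,\qquad\Delta=\E[1-C^2],\qquad\zeta=1-z^2,\qquad\eta=\E\,T_z(C),\qquad r=1-T_z(m),
\]
and $\xi=\zeta\eta(r-\eta)$. Since $T_z$ is concave, $0\le\eta\le1-r$.

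\begin{lemma}\label{lem:up}
$\E|C-m|^p+2^{-\eps}\,\E|C-C'|^p\le2-2m^2-2\eps\Delta+(1-\eps)(\xi-\eta\zeta)$.
\end{lemma}

\begin{proof}
Round $C$ to a random endpoint of the interval $[-1,z]$ or $[z,1]$ that contains it, preserving the conditional mean. The result $\hat C$ takes values in $\{-1,z,1\}$, has mean $m$, and equals $z$ with probability $\eta$. By convexity and \eqref{eq:green},
\begin{align*}
\E|C-m|&\le\E|\hat C-m|=1-m^2-\eta\zeta(1-r),\\
\E|C-C'|&\le\E|\hat C-\hat C'|=1-m^2-\eta^2\zeta.
\end{align*}
The two right sides add up to $2-2m^2+\xi-\eta\zeta$. By weighted AM--GM,
\[
|t|^p\le(1-\eps)|t|+\eps t^2,\qquad2^{-\eps}|t|^p\le(1-\eps)|t|+\eps t^2/2.
\]
Finally, $\E(C-m)^2=\frac12\E(C-C')^2=1-m^2-\Delta$. Combining these facts gives the lemma.
\end{proof}

\begin{lemma}\label{lem:down}
$\E|C-z|^p\ge h(z)-m\,g(z)-\bigl(1+\frac{\eps(1-\eps)}5\bigr)\Delta+\frac{1-\eps}2(\Delta-\eta\zeta)$.
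\end{lemma}

\begin{proof}
The chord of $c\mapsto|c-z|^p$ over $[-1,1]$ is $h(z)-c\,g(z)$. The gap between a function and its chord is the integral of $\frac12G(c,\cdot)$ against its second derivative. So for $|c|<1$,
\[
h(z)-c\,g(z)-|c-z|^p=(1-c^2)D(c),\qquad D(c)=\frac{p\eps}2\int_{-1}^1T_c(s)\,|s-z|^{\eps-1}\,ds.
\]
For $0<u<1$, the set $\{T_c>u\}$ is an interval of length $2(1-u)$. The integral of $\frac{p\eps}2|s-z|^{\eps-1}$ over it is at most $p(1-u)^\eps$. If $u\ge T_c(z)$, the interval lies on one side of $z$, and the integral is at most $2^{\eps-1}p(1-u)^\eps$. Put $t=1-T_c(z)$ and integrate over $u$. Since $2^\eps\le1+\eps$,
\[
D(c)\le1-(1-2^{\eps-1})\,t^p\le1-\frac{1-\eps}2\,t^p.
\]
The maximum of $t-t^p$ on $[0,1]$ is $\eps(1+\eps)^{-1-1/\eps}\le\eps/e\le\frac25\eps$. Hence
\[
D(c)\le1+\frac{\eps(1-\eps)}5-\frac{1-\eps}2\bigl(1-T_c(z)\bigr).
\]
Multiply by $1-c^2$ and take the expectation over $c=C$. By \eqref{eq:green}, $\E\,G(C,z)=\eta\zeta$, and the lemma follows.
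\end{proof}

\begin{lemma}\label{lem:pair}
Let $\Phi(y)=\omega\,\E|C-y|^p+(1-\omega)h(y)$. Then $\Phi(m)+2^{-\eps}\,\E\Phi(C)\le2\Phi(z)$.
\end{lemma}

\begin{proof}
By reflection, assume that $m\ge0$. By \eqref{eq:hg},
\[
h(m)+2^{-\eps}\,\E h(C)-2h(z)\le km^2-(1-2^{-\eps})\Delta-p\eps z^2.
\]
By Lemmas~\ref{lem:up} and~\ref{lem:down} and by \eqref{eq:hg},
\begin{multline*}
\E|C-m|^p+2^{-\eps}\,\E|C-C'|^p-2\,\E|C-z|^p\\
\le-2m^2-p\eps z^2+2m\,g(z)+(1-\eps)\xi+(1-\eps)(1+0.4\eps)\Delta.
\end{multline*}
Add these with weights $1-\omega$ and $\omega=0.6\eps$. We must show that the resulting right side is nonpositive.

\smallskip\emph{The terms in $\Delta$.}
The function $\ln\frac{3+\eps}{3-\eps}$ is convex on $[0,1]$, so it is at most $\eps\ln2$. This gives $1-2^{-\eps}\ge\frac{2\eps}{3+\eps}$. The coefficient of $\Delta$ is therefore at most
\[
\frac{2\eps}{3+\eps}\Bigl[0.3(1-\eps)(1+0.4\eps)(3+\eps)-(1-0.6\eps)\Bigr]=\frac{2\eps}{3+\eps}\bigl[-0.1+0.36\eps-0.54\eps^2-0.12\eps^3\bigr].
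\]
This is negative, because $0.36^2<4\cdot0.1\cdot0.54$.

\smallskip\emph{The remaining terms.}
The function $(2^\eps-1)/\eps$ is convex and goes from $\ln2<0.7$ to $1$. So $k\le\eps(0.7+0.3\eps)$, and the remaining terms are at most $\eps J$, where
\[
J=-(0.5+0.12\eps+0.18\eps^2)\,m^2-(1+\eps)z^2+1.2\,m\,g(z)+0.6(1-\eps)\,\xi.
\]
We show that $J\le0$ in three cases. Note that $\xi\le\zeta r^2/4$ always holds.

\emph{Case 1: $z\le0$.} Here $r=\frac{m-z}{1-z}$, so $\xi\le\frac14(m-z)^2\le\frac12(m^2+z^2)$. Also $g(z)\le0$. Hence $J\le-0.2m^2-0.7z^2\le0$.

\emph{Case 2: $0<z<m$.} Again $r=\frac{m-z}{1-z}$, so $m=z+r(1-z)$ and $\zeta r=(1+z)(m-z)$. Let $\psi=\eta(r-\eta)/r$. Then $\psi\le r/4$ and $\psi\le\eta\le1-r$, so $\psi\le\frac15$. It follows that
\[
(1+z)\psi=(1-z)\psi+2z\psi\le\tfrac14r(1-z)+\tfrac25z\le0.4\,m.
\]
Thus $\xi\le0.4\,m(m-z)$. With $g(z)\le pz$ we obtain
\[
J\le-(0.26+0.36\eps+0.18\eps^2)\,m^2+2(0.48+0.72\eps)\,mz-(1+\eps)z^2.
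\]
The determinant of this quadratic form is $0.0296-0.0712\eps+0.0216\eps^2+0.18\eps^3$. It is positive, by the tangent bound $\eps^3\ge0.48\eps-0.128$. So $J\le0$.

\emph{Case 3: $z\ge m$.} Here $r=\frac{z-m}{1+z}$, so $\xi\le\frac14(z-m)^2$. With $g(z)\le pz$ we obtain
\[
J\le-(0.35+0.27\eps+0.18\eps^2)\,m^2+2(0.45+0.75\eps)\,mz-(0.85+1.15\eps)z^2.
\]
The determinant is $0.095-0.043\eps-0.099\eps^2+0.207\eps^3$. Since $\eps^2\le\frac12(\eps+\eps^3)$, it is at least $0.095-0.0925\eps>0$. So $J\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
Suppose that an agent at $x$ reports $x'>x$; the other direction is symmetric. Every order statistic moves weakly to the right, and those that move were at least $x$. So her expected distance to the sample of $C$ grows by exactly the displacement of $\E C$. Her distance to $\E C$ falls by at most that amount. Thus the mechanism is strategyproof.

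Let $C$ be as in Mechanism~\ref{mec:trim} and let $m=\E C$. The function $F^p$ is the average, over $u\in(0,\frac{1-\omega}2)$, of
\[
\Phi_u(y)=\omega\,\E|C-y|^p+(1-\omega)\,\frac{|Q(u)-y|^p+|Q(1-u)-y|^p}2.
\]
We claim that $\Phi_u(m)+2^{-\eps}\,\E\Phi_u(C)\le2\Phi_u(z)$ for every $z\in\R$. The variable $C$ lies in $[Q(u),Q(1-u)]$. If this interval is a point, the left side is zero. Otherwise, rescale it to $[-1,1]$. Lemma~\ref{lem:pair} gives the claim for $|z|<1$. It extends to all $z$, because $\Phi_u$ is continuous and attains its minimum in $[-1,1]$.

Now take $z$ to be an optimal location and average over $u$:
\[
F(m)^p+2^{-\eps}\,\E F(C)^p\le2\,\OPT^p.
\]
Assume $\OPT=1$, and put $a=F(m)\ge1$ and $b=\E F(C)/K_p$. Since $K_p^p=2^\eps$, Jensen's inequality gives $a^p+b^p\le2$. Hence $a+b\le2$ and $b\le1$. The cost of the mechanism is
\[
\frac{a+K_pb}2=\frac{(a+b)+(K_p-1)b}2\le\beta_p.\qedhere
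\]
\end{proof}

\section{A Lower Bound for All Randomized Mechanisms}\label{sec:lower}

Identify $\R$ with the first coordinate axis of $\R^d$. For $a<b$, let $P_{a,b}$ be the profile with the first $n/2$ agents at $a$ and the others at $b$. Let $F_{a,b}$ be its normalized cost, whose minimum is $(b-a)/2$. For $y\in\R^d$, the function $\varphi_y(s)=\|y-s\|$ is convex on $\R$. Using its one-sided derivatives, define
\[
c_{a,b}(y)=\varphi_y'(b-)-\varphi_y'(a+),\qquad\lambda=\beta_p-1=\frac{K_p-1}2.
\]

\begin{lemma}\label{lem:point}
Suppose that $d=1$ or $p\le3$. Then for all $y\in\R^d$,
\[
\frac{2F_{a,b}(y)}{b-a}\ge\beta_p+\lambda\Bigl(\frac{\varphi_y(a)+\varphi_y(b)}{b-a}-c_{a,b}(y)\Bigr).
\]
\end{lemma}

\begin{proof}
Rescale so that $a=-1$ and $b=1$. Write the distances from $y$ to $a$ and $b$ as $m\pm t$, where $m\ge1$ and $0\le t\le1$. Let $\tau=t/m$. Then $F_{a,b}(y)=mN$, where
\[
N=\Bigl(\frac{(1+\tau)^p+(1-\tau)^p}2\Bigr)^{1/p}\ge\max\Bigl\{1,\frac{K_p(1+\tau)}2\Bigr\}.
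\]
If $y\notin\{a,b\}$, then $c_{a,b}(y)$ is the sum of the cosines of the angles at $a$ and $b$ in the triangle $aby$. The law of cosines gives
\[
c_{a,b}(y)=2m(1-Z),\qquad Z=\frac{m^2-1}{m^2-t^2}\in[0,1].
\]
If $y\in\{a,b\}$, then $c_{a,b}(y)=0$, and the first formula holds with $Z=1$. In both cases $1-m^{-2}=Z(1-\tau^2)$. After division by $m$, the claim reads
\begin{equation}\label{eq:point}
N-1+(1+\lambda)(1-1/m)\ge2\lambda Z.
\end{equation}

Let $d=1$. If $a<y<b$, then $Z=0$ and \eqref{eq:point} is clear. Otherwise $Z=1$ and $\tau=1/m$. The left side is then at least $\frac{K_p}2(1+\tau)-1+\frac{K_p}2(1-\tau)=2\lambda$.

Let $p\le3$, so that $\lambda<0.3$. We have $1-1/m\ge\frac12(1-m^{-2})=\frac12Z(1-\tau^2)$ and $N-1\ge Z(N-1)$. So it suffices to prove
\[
N-1+\tfrac12(1+\lambda)(1-\tau^2)\ge2\lambda.
\]
If $\tau\ge\frac\lambda{1+\lambda}$, then $(1+\lambda)(1+\tau)\ge K_p$. The left side is again at least $\frac{K_p}2(1+\tau)-1+\frac{K_p}2(1-\tau)=2\lambda$. If $\tau<\frac\lambda{1+\lambda}$, then the left side is at least $\frac{1+2\lambda}{2(1+\lambda)}$. This is at least $2\lambda$, because $4\lambda^2+2\lambda\le1$.
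\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First suppose that $d=1$ or $p\le3$. Let $f$ be strategyproof with finite ratio $R$. For integers $a<b$ put
\[
U(a,b)=\E\|f(P_{a,b})-a\|,\qquad V(a,b)=\E\|f(P_{a,b})-b\|.
\]
With $L=b-a$, we have $L\le U(a,b)+V(a,b)\le RL$.

Let $L\ge3$ and $Y=f(P_{a,b})$. Lemma~\ref{lem:group} gives $U(a+1,b)\le\E\varphi_Y(a+1)$ and $V(a,b-1)\le\E\varphi_Y(b-1)$. By convexity of $\varphi_Y$,
\begin{align*}
\Gamma(a,b)&:=U(a,b)-U(a+1,b)+V(a,b)-V(a,b-1)\\
&\ge\E\bigl[\varphi_Y(a)-\varphi_Y(a+1)+\varphi_Y(b)-\varphi_Y(b-1)\bigr]\ge\E\,c_{a+1,b-1}(Y).
\end{align*}
Apply Lemma~\ref{lem:point} to the pair $a+1,b-1$ and the point $Y$. Each of the two distances, and hence also $F$, differs by at most $1$ from its value for the pair $a,b$. Taking expectations, and using $U+V\ge L$ in the second step,
\begin{align*}
\frac{RL+2}{L-2}&\ge\beta_p+\lambda\Bigl(\frac{U(a,b)+V(a,b)-2}{L-2}-\Gamma(a,b)\Bigr)\\
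&\ge\beta_p+\lambda\Bigl(\frac{U(a,b)+V(a,b)}{L}-\Gamma(a,b)\Bigr).
\end{align*}

Fix $L$ and average over $a\in\{1,\dots,A\}$. By a diagonal argument, there is a sequence $A\to\infty$ along which the averages of $U(a,a+L)+V(a,a+L)$ converge for every $L\ge1$. Call the limits $W(L)$, so that $L\le W(L)\le RL$. Shifting $a$ by one does not change the limiting average of a bounded sequence. So the averages of $\Gamma(a,a+L)$ tend to $W(L)-W(L-1)$, and
\[
\frac{RL+2}{L-2}\ge\beta_p+\lambda\Bigl(\frac{W(L)}L-W(L)+W(L-1)\Bigr).
\]
Letting $L\to\infty$, Lemma~\ref{lem:seq} gives $R\ge\beta_p$.

The argument used the approximation guarantee only on the profiles $P_{a,b}$. On these, $F_{a,b}(y)$ is nondecreasing in $p$, and its minimum does not depend on $p$. Hence $R\ge\beta_3$ for all $p>3$ and all $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:crd} for $2\le p\le3$ and Theorem~\ref{thm:trim} for $1<p<2$. For $p=1$, the median has ratio $\beta_1=1$. The lower bound is Theorem~\ref{thm:lower}.
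\end{proof}

\section{Limits of the Formula}\label{sec:limits}

For large $p$, a group containing a fraction $\gamma^p$ of the agents acts like one agent of weight $\gamma$ in a weighted maximum cost. This is the source of the stronger bound in part (a).

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(a) Let $p\ge3$, $n=n(p)$ and $\gamma=(2/n)^{1/p}$. Then $\frac12\le\gamma\le1$, and $\gamma\to\frac34$ as $p\to\infty$. Let $f$ be strategyproof with finite ratio $R$, and put $a=8^{1/p}R-1$. For an integer $L\ge1$, let $Y_L$ be the output when two agents are at $L$ and the others are at $0$. Let $Z=Y_L/L$. We derive three constraints on $Z$.

First, move half of the agents at $0$ to each of $\pm\gamma L$. In the new profile, $F(0)\le2^{1/p}\gamma L$ and $F(y)\ge4^{-1/p}(\gamma L+|y|)$. So the new output has expected absolute value at most $a\gamma L$. By Lemma~\ref{lem:group},
\begin{equation}\label{eq:a1}
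\E|Z|\le a\gamma.
\end{equation}

Second, in the original profile, $F(y)\ge2^{-1/p}\max\{|y|,\gamma|L-y|\}$ and $F(\frac{\gamma L}{1+\gamma})\le2^{1/p}\frac{\gamma L}{1+\gamma}$. Hence
\begin{equation}\label{eq:a2}
\E\max\{|Z|,\gamma|1-Z|\}\le\frac{(1+a)\gamma}{1+\gamma}.
\end{equation}

Third, let $W(L)=\E|L-Y_L|$. By \eqref{eq:a1}, $W(L)/L$ is bounded. Lemma~\ref{lem:group} gives $W(L-1)\le\E|L-1-Y_L|$, so $W(L)-W(L-1)\ge1-2\Pr[Z>1-1/L]$. By Lemma~\ref{lem:seq}, along some sequence $L\to\infty$,
\begin{equation}\label{eq:a3}
\E\bigl[|1-Z|-1+2\cdot\mathbf 1_{Z>1-1/L}\bigr]\ge-o(1).
\end{equation}

For every real $z$,
\[
\max\{|z|,\gamma|1-z|\}\ge\gamma+\tfrac12\bigl(|1-z|-1+2\cdot\mathbf 1_{z>1-1/L}\bigr)-(\gamma-\tfrac12)|z|-\tfrac2L.
\]
Indeed, on the four intervals cut out by $0$, $1-1/L$ and $1$, the right side without its last term equals $\gamma+(1-\gamma)|z|$, $\gamma(1-z)$, $1+\gamma(1-z)$ and $\gamma+(1-\gamma)z$, respectively. Take expectations and use \eqref{eq:a1}--\eqref{eq:a3}:
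\[
\frac{1+a}{1+\gamma}\ge1-\bigl(\gamma-\tfrac12\bigr)a,\qquad\text{that is,}\qquad a\ge\frac\gamma{1+(1+\gamma)(\gamma-\frac12)}.
\]
As $p\to\infty$, the last expression tends to $\frac{12}{23}$, and $8^{1/p}\to1$. This proves (a).

\smallskip
(b) Let $f$ be strategyproof with ratio $R$ for $p=1$. Place $38$ agents at the origin, $20$ at $u=(3,0)$ and $20$ at $v=(3,4)$, and let $Y$ be the output. The origin has total cost $160$. By convexity, every $y$ has total cost at least
\[
160+38\|y\|-\langle(32,16),y\rangle\ge160+2\|y\|.
\]
So $\E\|Y\|\le80(R-1)$.

Now move the agents at $v$ to $u$, and let $Y'$ be the output. The point $u$ has total cost $114$, and every $y$ has total cost at least $114+2\|y-u\|$. So $\E\|Y'-u\|\le57(R-1)$. By Lemma~\ref{lem:group},
\[
5-80(R-1)\le\E\|Y-v\|\le\E\|Y'-v\|\le4+57(R-1).
\]
Thus $R\ge1+\frac1{137}$. The last assertion follows because $\SC_p\le\SC_1\le n^{1-1/p}\SC_p$ and $\beta_p\to1$ as $p\to1$.
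\end{proof}

\section{Conclusion}

The optimal ratio of randomized strategyproof mechanisms is $\frac12(1+2^{1-1/p})$ in every Euclidean dimension for $2\le p\le3$, and on the line for $1\le p\le3$. In these ranges, profiles with two equal clusters already force the optimal ratio. Further agents and further dimensions add no difficulty.

Three questions remain. First, what is the largest finite $p$ for which the formula holds on the line? Theorem~\ref{thm:limits} shows that it eventually fails. Second, does the formula hold in the plane for some $p<2$? Our trimming relies on the order of the line. Third, the optimal ratio for the total cost in the plane is greater than $1$, but its value is unknown.

\end{document}
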